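\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ht}{Ht}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\knot}{\mathfrak{K}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Hasse norm principle in families of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how often the Hasse norm principle holds in an algebraic family of number fields parametrised by projective space, for an arbitrary Galois group. When the parameter is ordered by height, the knot groups have a limiting distribution, given by finite sums of Euler products. The same is true of the Tate--Shafarevich groups in any such family of tori. We deduce that the principle holds for almost all Galois extensions in a generic family. We also give transitive actions of $A_n$ for which it fails in every tamely ramified extension.
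\end{abstract}
\maketitle

\section{Introduction}

An extension $K/k$ of number fields satisfies the \emph{Hasse norm principle} (HNP) when an element of $k^*$ is a norm from $K$ as soon as it is the norm of an id\`ele of $K$. The obstruction is the finite abelian group
\[
\knot(K/k)=\bigl(k^*\cap \operatorname{N}_{K/k}\mathbb{A}_K^*\bigr)/\operatorname{N}_{K/k}K^*,
\]
called the knot group. It vanishes for cyclic extensions (Hasse), for extensions of prime degree \cite{Bar}, and for degree $n$ extensions with Galois group $S_n$ \cite{Vos88} or, if $n\geq5$, $A_n$ \cite{Mac}.

In general the Galois group does not determine the knot group, and one asks how often the HNP holds. Over number fields this has been studied for
\begin{itemize}
\item abelian extensions (\cite{FLN1}, \cite{FLN2}, \cite{KR});
\item octic extensions with group $D_4$ (\cite{MacT});
\item extensions whose normal closure has group $S_4$ or $S_5$ (\cite{NV}).
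\end{itemize}
See \cite{DNTW} for a survey and a result over function fields. These works order fields by discriminant or conductor, and so they depend on known cases of Malle's conjecture and its variants.

In this paper we order fields by the height of a parameter instead, and answer the question with no restriction on the group. A \emph{$G$-family} over $k$ is a connected Galois \'etale cover $Y\to U$ with finite group $G$, where $U$ is a dense open subset of $\PP^m_k$ and $m\geq1$. We allow $Y$ to be geometrically disconnected. For example, a separable polynomial over $k(t_1,\dots,t_m)$ with Galois group $G$ defines a $G$-family. We call $t\in U(k)$ \emph{full} if the fibre over $t$ is the spectrum of a field $F_t$. Almost all $t$ are full, by Hilbert's irreducibility theorem. Fix $H\leq G$ and, for full $t$, put
\[
K_t=F_t^H,\qquad T_t=R^1_{K_t/k}\mathbb{G}_m .
\]

The answer involves one geometric invariant. Let $Z_1,\dots,Z_r$ be the prime divisors of $\PP^m_k$ outside $U$. Let $I_j\leq D_j\leq G$ be the inertia and decomposition groups of a place of $k(Y)$ above $Z_j$. Let $M=J_{G/H}$ be the character lattice of $T_t$, and let $\Sha_\omega$ be the group of classes in $\HH^2(G,M)$ which vanish on all cyclic subgroups of $G$. We set
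\begin{equation}\label{eq:Sigma}
\Sigma=\{\alpha\in\Sha_\omega:\ \alpha|_{\langle I_j,g\rangle}=0\text{ for all $j$ and all }g\in D_j\}.
\end{equation}
For $t\in U(k_v)$, let $G_v(t)\leq G$ be the Galois group of the fibre over $t$, defined up to conjugacy. For a subgroup $B\leq\Sha_\omega$ and a finite place $v$, put
\begin{equation}\label{eq:Omega}
\Omega_v(B)=\{t\in U(k_v):\ B|_{G_v(t)}=0\},
\end{equation}
and let $\sigma_v(B)$ be the measure of this set in $\PP^m(k_v)$. Finally, $\mu$ is the M\"obius function on finite abelian groups: $\mu(0)=1$, and $\sum_{B\leq A}\mu(B)=0$ if $A\neq0$.

\begin{thm}\label{thm:main}
Let $Y\to U$ be a $G$-family over a number field $k$, and let $H\leq G$.
\begin{enumerate}
\item[(a)] For every finite abelian group $A$, the set of $t$ with $\knot(K_t/k)\cong A$ has a density. The HNP holds for $K_t/k$ with density
\[
\sum_{B\leq\Sigma}\mu(B)\prod_v\sigma_v(B).
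\]
Here $\sigma_v(B)=1+O(q_v^{-2})$, and the products are finite if $m=1$.
\item[(b)] If the HNP holds for one $K_t/k$, then it holds for a positive proportion of them.
\item[(c)] The HNP fails for a positive proportion of $t$ if and only if there is a nonzero $B\leq\Sigma$ with $\Omega_v(B)\neq\emptyset$ for all $v$.
\item[(d)] Weak approximation holds for a positive proportion of the tori $T_t$ if and only if $\Sigma=\Sha_\omega$ and $\Omega_v(\Sigma)\neq\emptyset$ for all $v$.
\end{enumerate}
When the proportion in \textup{(c)} or \textup{(d)} is zero, the number of such $t$ of height at most $X$ is $O\bigl(X^{m+1}(\log X)^{-1/|G|}\bigr)$.
\end{thm}

The whole distribution is given in Theorem \ref{thm:law}, which applies to any family of tori.

We call a $G$-family \emph{generic} if, for each field $L\supseteq k$, every Galois extension of $L$ with group $G$ is the fibre over a point of $U(L)$. Such a family exists whenever Noether's problem for $G$ over $k$ has a positive answer \cite{Sal}. For recent work on that problem for alternating groups, see \cite{Sca} and \cite{Noe}.

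\begin{thm}\label{thm:generic}
Suppose that the family is generic and that every character $H\to\Q/\Z$ extends to $G$. Then the HNP holds for $100\%$ of the extensions $K_t/k$. If $\Sha_\omega\neq0$, then weak approximation fails for $100\%$ of the tori $T_t$.
\end{thm}

This covers Galois extensions, for which $\Sha_\omega$ is dual to the Schur multiplier of $G$, and all perfect subgroups $H$. It also covers quartic $A_4$-extensions, the case excluded from \cite{Mac}. The condition on $H$ cannot be dropped, as the family of all polynomials of degree $n$ shows. For $H\leq A_n$, let $H^\natural$ be the subgroup generated by the elements $h^{-1}h'$, where $h,h'\in H$ have the same cycle type.

\begin{thm}\label{thm:Sn}
Let $n\geq4$ and $H\leq A_n$. Order the polynomials $f$ of degree $n$ over $k$ by height, as points of $\PP^n(k)$, and let $F_f$ be the splitting field of $f$. Then $\knot(F_f^H/k)$ is isomorphic to a quotient of $H/H^\natural$ for $100\%$ of $f$, and to $H/H^\natural$ itself for a positive proportion. So the HNP holds for almost all $F_f^H/k$ if and only if $H=H^\natural$. For $H=1$ there are $O(X^{n+1}/\sqrt{\log X})$ failures of height at most $X$.
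\end{thm}

For one-parameter families with rational branch points we also find the order of magnitude of the exceptional sets. This includes the covers given by the rigidity method for a triple of rational conjugacy classes. For $B\leq\Sha_\omega$, put
\begin{equation}\label{eq:Delta}
\Delta(B)=\sum_{j=1}^r\frac{\#\{g\in D_j:\ B|_{\langle I_j,g\rangle}\neq0\}}{|D_j|}.
\end{equation}
Thus $\Delta(B)=0$ exactly when $B\leq\Sigma$.

\begin{thm}\label{thm:order}
Let $k=\Q$ and $m=1$, and suppose that all branch points are rational. If the HNP fails for one $K_t/\Q$, then it fails for $\asymp X^2/(\log X)^{\Delta(B)}$ values of $t$ of height at most $X$, for a nonzero $B\leq\Sha_\omega$ specified in Section \ref{sec:rational}. If weak approximation holds for one $T_t$, then it holds for $\asymp X^2/(\log X)^{\Delta(\Sha_\omega)}$ such values.
\end{thm}

Our last result shows that, even for alternating groups, the HNP may require wild ramification. The smallest case has $n=24$.

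\begin{thm}\label{thm:tame}
Let $n=2^a+2^b$ with $a>b\geq3$, and let $H\leq A_n$ be generated by a permutation of cycle type $(2^a,2^b)$. Let $F/k$ be a Galois extension of number fields with group $A_n$ or $S_n$, at most tamely ramified above $2$. Then the HNP fails for $F^H/k$.
\end{thm}

We make no claim about ordering by discriminant. Outside the setting of Theorem \ref{thm:order}, we prove only upper bounds for the sets of density zero.

The sieve methods that we use were developed to study local solubility in families by Serre \cite{Ser90}, by Bright, Browning and Loughran \cite{BBL}, by Loughran and Smeets \cite{LS} and by Loughran and Matthiesen \cite{LM}. The paper \cite{BBL} also shows that weak approximation fails for almost all fibres of certain fibrations. Decomposition groups of specialisations were described for $m=1$ by K\"onig, Legrand and Neftin \cite{KLN}, following Beckmann \cite{Bec}. They were used in \cite{KK} to construct extensions with prescribed decomposition groups.

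The paper is organised as follows. Section \ref{sec:coh} contains the group cohomology. In Section \ref{sec:dec} we describe the decomposition groups in a family and bound $\Sigma$ for generic families. In Section \ref{sec:arith} we combine this with Tate's theorem and two sieves to prove Theorems \ref{thm:main}--\ref{thm:Sn} and \ref{thm:tame}. Theorem \ref{thm:order} is proved in Section \ref{sec:rational}.

\subsection*{Notation}
We use the following notation throughout.

\medskip
\noindent\begin{tabular}{p{1.5cm}p{11.8cm}}
$\OO_v$, $\mathfrak{p}_v$ & the valuation ring of $k_v$ and its maximal ideal, for $v$ finite;\\
$\mathbb{F}_v$, $q_v$ & the residue field at $v$ and its cardinality;\\
$\nu_v$ & the $\operatorname{GL}_{m+1}(\OO_v)$-invariant probability measure on $\PP^m(k_v)$;\\
$\Ht$ & the usual height on $\PP^m(k)$, normalised so that there are $\sim cX^{m+1}$ points of height at most $X$;\\
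$G^\sim$ & the group $\operatorname{Hom}(G,\Q/\Z)$;\\
$J_{G/H}$ & the quotient of $\Z[G/H]$ by its $G$-invariant elements.
\end{tabular}
\medskip

Densities are taken with respect to $\Ht$, and statements about $K_t$ and $T_t$ refer to full $t$. Implied constants may depend on $k$, the family and $M$. We write $\alpha|_D$ for the restriction of a cohomology class to a subgroup $D$. Whether it vanishes depends only on the conjugacy class of $D$. A group is metacyclic if it has a cyclic normal subgroup with cyclic quotient.

\section{Group cohomology of $J_{G/H}$}\label{sec:coh}

The sequence $0\to\Z\to\Z[G/H]\to J_{G/H}\to0$ and Shapiro's lemma give an exact sequence
\begin{equation}\label{eq:les}
G^\sim\longrightarrow H^\sim\xrightarrow{\ \partial\ }\HH^2(G,J_{G/H})\longrightarrow\HH^3(G,\Z).
\end{equation}
We need to know when $\partial\chi$ vanishes on a subgroup. The next two lemmas are a dual form of the first obstruction of Drakokhrust and Platonov \cite{DP}. That obstruction is studied for $A_n$ and $S_n$ in \cite{MN}.

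\begin{lemma}\label{lem:crit}
Let $\chi\in H^\sim$ and $D\leq G$. Then $(\partial\chi)|_D=0$ if and only if there is $\psi\in D^\sim$ such that
\[
\psi(d)=\chi(g^{-1}dg)\qquad\text{for all }g\in G\text{ and }d\in D\cap gHg^{-1}.
\]
\end{lemma}

\begin{proof}
A class in $\HH^2(D,\Z[G/H])$ has a component in $(D\cap gHg^{-1})^\sim$ for each coset $gH$. It is obtained by restricting to the stabiliser of $gH$ and taking the coefficient of $gH$. By Shapiro's lemma, the components determine the class. The restriction to $D$ of the class corresponding to $\chi$ has components $d\mapsto\chi(g^{-1}dg)$. The image of $\psi\in D^\sim=\HH^2(D,\Z)$ has the restrictions of $\psi$ as its components. The result follows from the long exact cohomology sequence for $D$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The class $\partial\chi$ vanishes on all cyclic subgroups of $G$ if and only if $\chi(h)=\chi(h')$ whenever $h,h'\in H$ are conjugate in $G$.
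\end{lemma}

\begin{proof}
Necessity is Lemma \ref{lem:crit} for $D=\langle h\rangle$. Conversely, let $D$ be cyclic. The rule $f(d)=\chi(g^{-1}dg)$ defines a function on the union of the subgroups $D\cap gHg^{-1}$, and $f$ is a character on each of them. For a prime $p$, the Sylow $p$-subgroups of these groups form a chain. Extend $f$ from the largest one to a character of the Sylow $p$-subgroup of $D$. As $p$ varies, these extensions define $\psi\in D^\sim$ which agrees with $f$.
\end{proof}

We now construct the class that is responsible for Theorem \ref{thm:tame}.

\begin{lemma}\label{lem:meta}
In a transitive metacyclic $2$-group $P$ of permutations, an odd permutation $d$ is either a single cycle on the whole set or has exactly two fixed points.
\end{lemma}

\begin{proof}
Let $A=\langle x\rangle$ be normal in $P$ with cyclic quotient. Every subgroup of $A$ is normal in $P$, so $A$ acts freely. The group $A/\langle x^2\rangle$ is central in $P/\langle x^2\rangle$ with cyclic quotient. Hence $[P,P]\leq\langle x^2\rangle$.

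The subgroup $N=\langle x,d\rangle$ is normal, so $P$ permutes its orbits transitively and their number is a power of $2$. Every conjugate of $d$ lies in $d\langle x^2\rangle$, and $x^2$ is even on each $N$-orbit. So $d$ has the same sign on all $N$-orbits. Since $d$ is odd, there is only one orbit.

Thus $d$ permutes the $A$-orbits cyclically. Let $l$ be their number and let $s=|A|$. We may assume that $s\geq2$. Write $dxd^{-1}=x^\rho$, taking $\rho=1$ if $s=2$. On an $A$-orbit, identified with $\Z/s$, the element $d^l$ acts by an affine map
\[
\theta(u)=\lambda u+\beta,\qquad\lambda=\rho^l .
\]
The permutations $d$ and $\theta$ have the same number of cycles, and both act on sets of even size. So $\theta$ is odd.

Translation by $1$ is odd on $\Z/s$. For $s\geq4$, multiplication by $-1$ is odd. Multiplication by $5$ is even, because $-1$ pairs off its nontrivial cycles. So multiplication by $\lambda$ is odd exactly when $\lambda\equiv3\pmod4$.

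If $\lambda\equiv1\pmod4$, then $\beta$ is odd. The integer $\beta(1+\lambda+\dots+\lambda^{i-1})$, which represents $\theta^i(0)$, then has the same $2$-adic valuation as $i$. Hence $\theta$ and $d$ are single cycles. If $\lambda\equiv3\pmod4$, then $l=1$ and $\beta$ is even. In this case $(\lambda-1)u=-\beta$ has exactly two solutions.
\end{proof}

\begin{prop}\label{prop:tame}
Let $n$ and $H=\langle h\rangle$ be as in Theorem \ref{thm:tame}, and let $G$ be $A_n$ or $S_n$. Let $\chi\in H^\sim$ have order $2$. Then $\partial\chi$ is nonzero, and it vanishes on every subgroup of $G$ whose Sylow $2$-subgroups are metacyclic.
\end{prop}

\begin{proof}
Characters of $G$ vanish on $A_n$, so $\partial\chi\neq0$ by \eqref{eq:les}. Restriction to a Sylow $2$-subgroup is injective on $2$-torsion. It is therefore enough to find a character $\psi$ as in Lemma \ref{lem:crit} on a metacyclic $2$-group $D\leq G$.

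If $D$ contains no conjugate of an odd power of $h$, take $\psi=0$. Otherwise $D$ contains an element of cycle type $(2^a,2^b)$. As $n$ is not a power of $2$, the group $D$ has exactly two orbits $O_1$ and $O_2$, of sizes $2^a$ and $2^b$. Let $\psi$ be the sign on $O_1$, with values in $\frac12\Z/\Z$. An element of $D$ conjugate to an odd power of $h$ is a single cycle on $O_1$, so $\psi$ takes the value $\frac12$ on it.

Now let $d\in D$ be conjugate to an even power of $h$, and suppose that $\psi(d)\neq0$. As $d$ is even, it is odd on both orbits. By Lemma \ref{lem:meta} it has at most four fixed points. A power of $h$ has either no fixed points or at least $2^b\geq8$, so $d$ has none. By Lemma \ref{lem:meta} again, $d$ is a single cycle on $O_1$. Then $d$ has order $2^a$, which is impossible for an even power of $h$.
\end{proof}

\section{Decomposition groups in families}\label{sec:dec}

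Fix a $G$-family $Y\to U$. From now on, unless stated otherwise, $M$ is any $G$-lattice. We define $\Sha_\omega$, $\Sigma$, $\Omega_v(B)$, $\sigma_v(B)$ and $\Delta(B)$ as in the introduction.

By Krasner's lemma, the conjugacy class of $G_v(t)$ is locally constant on $U(k_v)$. So $\Omega_v(B)$ is open, and its boundary lies outside $U(k_v)$ and has measure zero. In particular $\sigma_v(B)>0$ if and only if $\Omega_v(B)\neq\emptyset$.

We first choose an integral model. Let $\pi\colon Y'\to\PP^m_k$ be the normalisation of $\PP^m_k$ in $k(Y)$. Let $\widetilde Z_j$ be the prime divisor above $Z_j$ which defines $I_j$ and $D_j$. The group $I_j$ is cyclic and acts trivially on $\widetilde Z_j$. Since $Y'$ is smooth in codimension one, the following statements hold over the complement of a closed set $W\subset\PP^m_k$ of codimension at least two.
\begin{enumerate}
\item[(i)] The $Z_j$ are smooth and pairwise disjoint, the variety $Y'$ is smooth, and the finite map $\pi$ is a $G$-torsor away from the $Z_j$.
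\item[(ii)] The distinct $G$-translates of $\widetilde Z_j$ are pairwise disjoint, and $\pi^*Z_j$ is $|I_j|$ times their sum.
\item[(iii)] The map $\widetilde Z_j\to Z_j$ is a Galois \'etale cover with group $D_j/I_j$.
\end{enumerate}
These statements spread out over the ring of $S$-integers, for a finite set of places $S$ containing the infinite ones. Let $\mathcal W$ be the closure of $W$; it is empty if $m=1$. We write $\mathcal Z_j$ and $\widetilde{\mathcal Z}_j$ for the models of the divisors over the complement of $\mathcal W$. By (iii), a point of $\mathcal Z_j(\mathbb{F}_v)$ has a Frobenius class in $D_j/I_j$.

The next lemma is a version of \cite[Theorem 4.1]{KLN} over a base of any dimension.

\begin{lemma}\label{lem:local}
Let $v\notin S$, and let $t\in U(k_v)$ have reduction $\bar t\notin\mathcal W$.
\begin{enumerate}
\item[(a)] If $\bar t$ lies on no $\mathcal Z_j$, then $G_v(t)$ is cyclic.
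\item[(b)] If $\bar t$ lies on $\mathcal Z_j$ and has Frobenius $gI_j$, then $G_v(t)$ is conjugate to a subgroup of $\langle I_j,g\rangle$. It is conjugate to the whole group if $t\bmod\mathfrak p_v^2$ does not lie on $\mathcal Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ act on the right, and choose $y\in Y(\overline{k_v})$ above $t$. Then $G_v(t)$ is the image of the homomorphism $\varphi\colon\Gal(\overline{k_v}/k_v)\to G$ given by $\gamma(y)=y\varphi(\gamma)$. As $\pi$ is finite, $y$ is integral. Its reduction satisfies $\gamma(\bar y)=\bar y\varphi(\gamma)$. In case (a) the group $G$ acts freely on the fibre over $\bar t$, so $\varphi$ is unramified.

In case (b), choose $y$ so that $\bar y\in\widetilde{\mathcal Z}_j$. The point $\gamma(\bar y)$ then lies on both $\widetilde{\mathcal Z}_j$ and $\widetilde{\mathcal Z}_j\varphi(\gamma)$, so $\varphi(\gamma)\in D_j$ by (ii). By (iii), the induced map to $D_j/I_j$ is unramified and sends Frobenius to a conjugate of $gI_j$. After conjugating, $G_v(t)$ is contained in $\langle I_j,g\rangle$ and surjects onto $\langle I_j,g\rangle/I_j$. Moreover $\varphi$ maps inertia into $I_j$.

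Let $f$ and $s$ be local equations for $\mathcal Z_j$ at $\bar t$ and for $\widetilde{\mathcal Z}_j$ at $\bar y$. By (ii), $f$ is a unit times $s^{|I_j|}$. If $t\bmod\mathfrak p_v^2$ is not on $\mathcal Z_j$, then $f(t)$ has valuation $1$, so $s(y)$ has valuation $1/|I_j|$. The ramification index of $k_v(y)/k_v$ is then at least $|I_j|$. Hence inertia maps onto $I_j$.
\end{proof}

We use the Chebotarev theorem in the following form \cite[Chapter 9]{Ser12}. Take a connected Galois \'etale cover, with group $\Gamma$, of a normal integral scheme of dimension $m$ which is flat and of finite type over $\Z$. If $C\subseteq\Gamma$ is stable under conjugation, then the number of closed points of norm at most $x$ with Frobenius in $C$ is
\begin{equation}\label{eq:cheb}
\frac{|C|}{|\Gamma|}\operatorname{Li}(x^m)+O\bigl(x^me^{-c\sqrt{\log x}}\bigr)
\end{equation}
for some $c>0$.

\begin{lemma}\label{lem:dens}
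Let $B\leq\Sha_\omega$.
\begin{enumerate}
\item[(a)] If $B\leq\Sigma$ and $v\notin S$, then $\Omega_v(B)$ contains every $t\in U(k_v)$ with $\bar t\notin\mathcal W$. Hence $\sigma_v(B)=1+O(q_v^{-2})$, and $\sigma_v(B)=1$ for $v\notin S$ if $m=1$.
\item[(b)] For each finite $v$ there is a set of classes in $\PP^m(\OO_v/\mathfrak p_v^2)$ which do not meet $\Omega_v(B)$, whose proportion $\omega_v$ satisfies $\omega_v\leq\frac12$, $\omega_v\ll q_v^{-1}$ and
\[
\sum_{q_v\leq x}\omega_v=\Delta(B)\log\log x+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:local} and the bound $\#\mathcal W(\mathbb{F}_v)\ll q_v^{m-2}$.

For (b), let $C_j\subseteq D_j/I_j$ consist of the cosets $gI_j$ with $B|_{\langle I_j,g\rangle}\neq0$. This set is stable under conjugation. For $v\notin S$, call a point of $\mathcal Z_j(\mathbb{F}_v)$ bad if its Frobenius is in $C_j$. Let $n_v\ll q_v^{m-1}$ be the total number of bad points. Each has $q_v^m$ lifts modulo $\mathfrak p_v^2$, of which $q_v^{m-1}$ lie on $\mathcal Z_j$. By Lemma \ref{lem:local}(b), the other lifts do not meet $\Omega_v(B)$. They make up the proportion
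\[
\omega_v=\frac{n_v(1-q_v^{-1})}{\#\PP^m(\mathbb{F}_v)}=\frac{n_v}{q_v^m}+O(q_v^{-2}).
\]
At the finitely many places where this exceeds $\frac12$, and at those in $S$, we take the empty set instead.

There are $O(x^{m-1/2})$ closed points of $\mathcal Z_j$ whose norm is at most $x$ and is not prime. So \eqref{eq:cheb} gives
\[
\sum_{q_v\leq x}n_v=\Delta(B)\operatorname{Li}(x^m)+O\bigl(x^me^{-c\sqrt{\log x}}\bigr).
\]
The claim follows by partial summation.
\end{proof}

For generic families the last term of \eqref{eq:les} does not contribute to $\Sigma$. The ramification argument below is the one used by Bogomolov \cite{Bog}.

\begin{prop}\label{prop:generic}
If the family is generic and $M=J_{G/H}$, then $\Sigma\leq\partial(H^\sim)$.
\end{prop}

\begin{proof}
Let $\alpha\in\Sigma$. Identify $\Q/\Z$ with the roots of unity in $\bar k$, and let $\beta$ be the image of $\alpha$ in $\HH^3(G,\Z)\cong\HH^2(G,\bar k^*)$, where $G$ acts trivially on $\bar k^*$. Then $\beta$ vanishes on all the groups $\langle I_j,g\rangle$ with $g\in D_j$. By \eqref{eq:les} we must show that $\beta=0$. The $G$-torsor $Y_{\bar k}\to U_{\bar k}$ sends $\beta$ to a class $b\in\Br U_{\bar k}$.

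Consider the completion of $\bar k(\PP^m)$ along a geometric component of $Z_j$. Up to conjugacy, the torsor over this field has a Galois group $D\leq D_j$ with inertia group $I_j$. As $\bar k$ contains all roots of unity, $I_j$ is central in $D$. Let $\widetilde D$ be the central extension of $D$ by $\bar k^*$ with class $\beta|_D$. For $g\in D$ it splits over the abelian group $\langle I_j,g\rangle$. So the preimage of $I_j$ is central in $\widetilde D$, and it has the form $\bar k^*\times I'$ with $I'\cong I_j$. The extension $\widetilde D/I'$ shows that $\beta|_D$ is inflated from $D/I_j$. This is the Galois group of an unramified extension, and $\bar k^*$ consists of units. Hence $b$ is unramified along the component.

By purity, $b$ comes from $\Br\PP^m_{\bar k}=0$. Now let $G$ permute the variables of $E=\bar k(x_g:g\in G)$ regularly. As the family is generic, $E/E^G$ is a fibre of $Y_{\bar k}\to U_{\bar k}$. Evaluating $b$ there, we find that $\beta$ is in the kernel of
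\[
\HH^2(G,\bar k^*)\longrightarrow\HH^2(G,E^*)\subseteq\Br E^G .
\]
By unique factorisation $E^*/\bar k^*$ is a permutation module, so $\HH^1(G,E^*/\bar k^*)=0$ and this map is injective.
\end{proof}

\section{Arithmetic consequences}\label{sec:arith}

Let $T$ be a $k$-torus, with Tate--Shafarevich group $\Sha(T)$. Let $A(T)$ be the quotient of $\prod_vT(k_v)$ by the closure of $T(k)$, so that weak approximation means $A(T)=0$.

\begin{thm}[Tate, Voskresenski\u{\i}]\label{thm:tate}
Let $T$ be split by a Galois extension $F/k$ with group $G$ and decomposition groups $G_v$. Let $M$ be its character lattice. Then
\[
\Sha(T)^\sim\cong\ker\Bigl(\HH^2(G,M)\to\prod_v\HH^2(G_v,M)\Bigr),
\]
and there is an exact sequence $0\to A(T)\to\Sha_\omega^\sim\to\Sha(T)\to0$. If $K=F^H$ and $T=R^1_{K/k}\mathbb{G}_m$, then $M=J_{G/H}$ and $\Sha(T)\cong\knot(K/k)$.
\end{thm}

\begin{proof}
See \cite[\S6.3]{PR}, \cite[Theorem 6]{Vos70} and \cite[Proposition 9.5]{CTS}.
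\end{proof}

For every $t\in U(k)$, full or not, we define
\[
\Sha(t)=\{\alpha\in\Sha_\omega:\ \alpha|_{G_v(t)}=0\text{ for all finite }v\}.
\]
Suppose that $t$ is full, and let $T_t$ be the torus split by $F_t$ with character lattice $M$. Every cyclic subgroup of $G$ is a decomposition group of $F_t/k$, and the decomposition groups at infinite places are cyclic. Theorem \ref{thm:tate} therefore gives
\begin{equation}\label{eq:dict}
\Sha(T_t)^\sim\cong\Sha(t),\qquad A(T_t)=0\iff\Sha(t)=\Sha_\omega .
\end{equation}
Any torus over $k(t_1,\dots,t_m)$ gives rise to a family of this kind.

We need two sieves on projective space.

\begin{thm}[Ekedahl's sieve]\label{thm:ek}
For each finite $v$ let $\Omega_v\subseteq\PP^m(k_v)$ be a nonempty open set whose boundary has measure zero. Suppose that, for almost all $v$, it contains all $t\in U(k_v)$ with $\bar t\notin\mathcal W$. Then the points of $U(k)$ lying in every $\Omega_v$ have density $\prod_v\nu_v(\Omega_v)>0$.
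\end{thm}

\begin{proof}
Apply \cite[\S3]{BBL}, after adding the null set $(\PP^m\setminus U)(k_v)$ to each $\Omega_v$.
\end{proof}

\begin{thm}[The large sieve]\label{thm:ls}
Suppose that, for each finite $v$, a set $\mathcal A\subseteq\PP^m(k)$ avoids a proportion $\omega_v<1$ of the classes in $\PP^m(\OO_v/\mathfrak p_v^2)$. Then, for a constant $c=c(k,m)>0$,
\[
\#\{t\in\mathcal A:\Ht(t)\leq X\}\ll\frac{X^{m+1}}{L(X^c)},\qquad
L(Q)=\sum_{\operatorname{N}\mathfrak a\leq Q}\ \prod_{v\mid\mathfrak a}\frac{\omega_v}{1-\omega_v},
\]
where $\mathfrak a$ runs over the squarefree integral ideals of $k$.
\end{thm}

\begin{proof}
See \cite{Ser90} and \cite[\S4]{LS}.
\end{proof}

We also use that the points which are not full form a thin set. There are $O(X^{m+1/2}\log X)$ of them of height at most $X$ \cite[\S13.1]{SerMW}, which is negligible in all that follows.

For $B\leq\Sha_\omega$, let $N_B(X)$ be the number of $t\in U(k)$ with $\Ht(t)\leq X$ and $B\leq\Sha(t)$. The last condition says that $t\in\Omega_v(B)$ for all finite $v$.

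\begin{thm}\label{thm:law}
Let $M$ be any $G$-lattice and let $B\leq\Sha_\omega$.
\begin{enumerate}
\item[(a)] We have $N_B(X)\ll X^{m+1}/(\log X)^{\Delta(B)}$. In particular $\Sha(t)\leq\Sigma$ for $100\%$ of $t$.
\item[(b)] If $B\leq\Sigma$, then the set of $t$ with $\Sha(t)=B$ has density
\[
\sum_{B\leq B'\leq\Sigma}\mu(B'/B)\prod_v\sigma_v(B').
\]
\item[(c)] This density is positive if and only if there are points $t_v\in U(k_v)$ with
\[
B=\{\alpha\in\Sigma:\ \alpha|_{G_v(t_v)}=0\text{ for all finite }v\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) We apply Theorem \ref{thm:ls} with the $\omega_v$ of Lemma \ref{lem:dens}(b). To bound $L(Q)$ from below, put $z=Q^\varepsilon$. Form a random squarefree ideal $\mathfrak a$ by including each $v$ with $q_v\leq z$ independently, with probability $\omega_v$. The expectation of $\log\operatorname{N}\mathfrak a$ is $\sum_{q_v\leq z}\omega_v\log q_v\ll\log z$. For a small fixed $\varepsilon>0$, Markov's inequality shows that $\operatorname{N}\mathfrak a\leq Q$ with probability at least $\frac12$. Therefore
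\[
L(Q)\geq\frac12\prod_{q_v\leq z}(1-\omega_v)^{-1}\geq\frac12\exp\Bigl(\sum_{q_v\leq z}\omega_v\Bigr)\gg(\log Q)^{\Delta(B)} .
\]
This proves the bound. The second assertion follows because $\Sha_\omega$ is finite and $\Delta(B)>0$ for $B\not\leq\Sigma$.

(b) Let $B'\leq\Sigma$. The set of $t$ with $B'\leq\Sha(t)$ has density $\prod_v\sigma_v(B')$. Indeed, this is trivial if some $\Omega_v(B')$ is empty, and otherwise it follows from Lemma \ref{lem:dens}(a) and Theorem \ref{thm:ek}. For $B'\not\leq\Sigma$ the set has density zero, by (a). It remains to average the identity
\[
\mathbf 1_{\Sha(t)=B}=\sum_{B\leq B'\leq\Sha_\omega}\mu(B'/B)\,\mathbf 1_{B'\leq\Sha(t)} .
\]

(c) If $\Sha(t)=B$ for some $t\in U(k)$, take $t_v=t$. Conversely, suppose that the $t_v$ are given. As $\Sigma$ is finite, the conditions at a finite set $S_0$ of places already cut out $B$. For $v\in S_0$, let $\Omega_v$ be a ball around $t_v$ on which $G_v(t)$ is constant up to conjugacy. For $v\notin S_0$ let $\Omega_v=\Omega_v(B)$, which contains $t_v$. By Theorem \ref{thm:ek}, a positive proportion of $t$ lie in every $\Omega_v$. These satisfy $\Sha(t)\cap\Sigma=B$. By (a), almost all of them satisfy $\Sha(t)=B$.
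\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M=J_{G/H}$ and use \eqref{eq:dict}. For (a), sum the densities of Theorem \ref{thm:law}(b) over the subgroups $B\cong A$, and use Lemma \ref{lem:dens}(a). For (b), suppose that $\Sha(t_0)=0$, and apply Theorem \ref{thm:law}(c) with $t_v=t_0$.

The HNP fails for $K_t/k$ exactly when $B\leq\Sha(t)$ for some $B\neq0$. Weak approximation holds for $T_t$ exactly when $\Sha_\omega\leq\Sha(t)$. For a given $B$ there are three cases. If some $\Omega_v(B)$ is empty, then $N_B(X)=0$. If $B\not\leq\Sigma$, then $\Delta(B)\geq1/|G|$ and Theorem \ref{thm:law}(a) applies. Otherwise $N_B(X)\gg X^{m+1}$ by Theorem \ref{thm:ek}. This proves (c), (d) and the final bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The hypothesis on $H$ says that $\partial=0$. So $\Sigma=0$ by Proposition \ref{prop:generic}. Now apply Theorem \ref{thm:main}(c) and (d).
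\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sn}]
The family is the quotient map $(\PP^1)^n\to\PP^n$ for $G=S_n$, over the complement of the discriminant. It is generic, because an \'etale algebra over an infinite field has a single generator. There is one divisor $Z_1$. The diagonal $x_1=x_2$ above it has
\[
I_1=\langle\tau\rangle,\qquad D_1=\langle\tau\rangle\times S_{n-2},\qquad\tau=(1\ 2).
\]
The map $\partial$ is injective since $H\leq A_n$. The group $H^\natural$ contains $[H,H]$, and a character of $H$ depends only on cycle types if and only if it vanishes on $H^\natural$. By Proposition \ref{prop:generic} and Lemma \ref{lem:cyclic} we get $\Sigma\leq\partial\bigl((H/H^\natural)^\sim\bigr)$.

For the reverse inclusion, let $\chi\in(H/H^\natural)^\sim$ and let $D=\langle\tau,g\rangle$ with $g\in D_1$. Then $D=\langle\tau\rangle\times C$, where $C=D\cap A_n$ is cyclic. Lemmas \ref{lem:crit} and \ref{lem:cyclic} give a suitable character $\psi$ on $C$. Every conjugate of $H$ meets $D$ inside $C$, so any extension of $\psi$ to $D$ shows that $(\partial\chi)|_D=0$. Hence $\Sigma\cong(H/H^\natural)^\sim$.

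The assertion about $100\%$ of $f$ now follows from Theorem \ref{thm:law}(a). For the positive proportion, apply Theorem \ref{thm:law}(c) with each $t_v$ a polynomial having $n$ distinct roots in $k$.

If $H=1$, then $\Sha_\omega\cong\HH^2(S_n,\Q/\Z)\cong\Z/2$ is generated by the class of Schur's double cover. In that cover, lifts of disjoint transpositions anticommute \cite[Chapter 2]{HH}. A central extension of a finite abelian group by $\Q/\Z$ splits exactly when it is abelian. So, for $g\in S_{n-2}$, the class vanishes on $\langle\tau,g\rangle$ if and only if $g$ is even. Thus $\Delta(\Sha_\omega)=\frac12$, and Theorem \ref{thm:law}(a) gives the last bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Every wild inertia group of $F/k$ has odd order. A Sylow $2$-subgroup of a decomposition group therefore embeds in the tame quotient, and so it is metacyclic. By Proposition \ref{prop:tame}, the nonzero class $\partial\chi$ vanishes on all decomposition groups. Theorem \ref{thm:tate} gives $\knot(F^H/k)\neq0$.
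\end{proof}

\begin{rem}
The Euler products can be infinite when $m>1$. Take $H=\langle(1\ 2)(3\ 4)\rangle$ in Theorem \ref{thm:Sn}, so that $\Sigma\cong\Z/2$. By Lemma \ref{lem:crit}, $\Sigma$ is nonzero on $V=\langle(1\ 2)(3\ 4),(1\ 3)(2\ 4)\rangle$, since no character of $V$ is nonzero on all three involutions. For every finite $v$ the field $k_v$ has a biquadratic extension, so $V$ occurs as some $G_v(t)$. Hence $0<\sigma_v(\Sigma)<1$ for all finite $v$, and the HNP fails with density $\prod_v\sigma_v(\Sigma)\in(0,1)$.
\end{rem}

\begin{rem}
Theorem \ref{thm:generic} needs the family to be generic. For odd $n\geq5$, Mestre \cite{Mes} constructed $A_n$-families over $\Q$ with $m=1$, with inertia groups of order $3$ and with a totally split rational fibre. The groups $\langle I_j,g\rangle$ then have cyclic Sylow $2$-subgroups. So, for $H=1$, the group $\Sigma$ contains the class of order $2$ in $\HH^3(A_n,\Z)$. By Theorem \ref{thm:main}(c), a positive proportion of these Galois extensions fail the HNP.
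\end{rem}

\section{The case of rational branch points}\label{sec:rational}

In this section $k=\Q$ and $m=1$, and every $Z_j$ with $I_j\neq1$ is a rational point. We show that the bound of Theorem \ref{thm:law}(a) is then sharp. We need the following special case of \cite[Theorem 1.9]{LM}, and we apply it in the manner of that paper.

\begin{thm}[Loughran \& Matthiesen]\label{thm:lm}
Let $\mathcal P_1,\dots,\mathcal P_s$ be sets of primes with densities $\delta_j>0$, each defined, up to a finite set, by a condition on Frobenius in a finite Galois extension of $\Q$. Let $L_1,\dots,L_s\in\Z[x,y]$ be polynomials of degree one with constant term $1$. Suppose that their linear parts are pairwise independent and are all positive at some real point. Then there are
\[
\asymp X^2\prod_{j=1}^s(\log X)^{\delta_j-1}
\]
points $(x,y)\in\Z^2\cap[-X,X]^2$ such that, for every $j$, the integer $L_j(x,y)$ is positive and has all its prime factors in $\mathcal P_j$.
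\end{thm}

\begin{prop}\label{prop:lower}
Let $M$ be any $G$-lattice. If $B\leq\Sha(t_0)$ for some $t_0\in U(\Q)$, not necessarily full, then $N_B(X)\asymp X^2/(\log X)^{\Delta(B)}$.
\end{prop}

\begin{proof}
Write $\Delta=\Delta(B)$. Only the lower bound remains to be proved, and by Theorem \ref{thm:ek} we may assume that $\Delta>0$. Let $Z_1,\dots,Z_s$ be the points with $I_j\neq1$. The others contribute nothing to $\Delta$.

Write $t_0=(a_0:b_0)$ with $a_0,b_0$ coprime. Let $\ell_j\in\Z[x,y]$ be the primitive linear form vanishing at $Z_j$ with $c_j=\ell_j(a_0,b_0)>0$. Enlarge $S$ to contain the primes dividing $2c_1\cdots c_s$. Let $Q$ be a power of the product of the primes in $S$. We take it so large that every $c_j$ divides $Q$, and that $(a:b)\in\Omega_p(B)$ for all primes $p\in S$ whenever $(a,b)\equiv(a_0,b_0)\pmod Q$. Put
\[
(a,b)=(a_0+Qx,\ b_0+Qy),\qquad L_j(x,y)=\frac{\ell_j(a,b)}{c_j}=1+\frac{Q}{c_j}\,\ell_j(x,y).
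\]
The linear parts of the $L_j$ are pairwise independent and positive at $(a_0,b_0)$.

The residue field of $\widetilde Z_j$ is Galois over $\Q$ with group $D_j/I_j$. Let $\mathcal P_j$ be the set of primes $p\notin S$ whose Frobenius $gI_j$ satisfies $B|_{\langle I_j,g\rangle}=0$. Its density $\delta_j$ is positive, because $B$ vanishes on the cyclic group $I_j$. Moreover $\sum_j(1-\delta_j)=\Delta$.

Let $(x,y)$ be counted in Theorem \ref{thm:lm}, and put $t=(a:b)$. We claim that $B\leq\Sha(t)$. The conditions at primes in $S$ hold by the choice of $Q$. Let $p\notin S$. If $t$ reduces modulo $p$ to $Z_j$ for some $j\leq s$, then $p$ divides $L_j(x,y)$. So $p\in\mathcal P_j$, and $B$ vanishes on $G_p(t)$ by Lemma \ref{lem:local}(b). Otherwise $G_p(t)$ is cyclic, by the same lemma. This proves the claim.

We thus have $\gg X^2/(\log X)^\Delta$ pairs $(a,b)$ with $|a|,|b|\leq CX$ and $B\leq\Sha((a:b))$, where $C$ is a constant. These pairs need not be coprime, but a point $t$ comes from at most $2CX/\Ht(t)$ of them. Fix $\varepsilon>0$. By Theorem \ref{thm:law}(a) and dyadic summation, for large $X$ the points with $\Ht(t)\leq\varepsilon X$ account for $O(\varepsilon X^2/(\log X)^\Delta)$ pairs, with an implied constant independent of $\varepsilon$. For small $\varepsilon$ this is at most half of the pairs. Each remaining point comes from at most $2C/\varepsilon$ pairs. Hence $N_B(CX)\gg X^2/(\log X)^\Delta$.
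\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\mathcal B$ be the set of nonzero subgroups of $\Sha_\omega$ which are contained in $\Sha(t_0)$ for some $t_0\in U(\Q)$. It is nonempty if the HNP fails for one $K_t/\Q$. Choose $B\in\mathcal B$ with $\Delta(B)$ minimal. Apart from the points which are not full, the number of failures lies between $N_B(X)$ and $\sum_{B'\in\mathcal B}N_{B'}(X)$. Both are $\asymp X^2/(\log X)^{\Delta(B)}$, by Proposition \ref{prop:lower}. The statement on weak approximation follows from \eqref{eq:dict} and Proposition \ref{prop:lower} for the subgroup $\Sha_\omega$.
\end{proof}

\begin{rem}
A totally split fibre has $\Sha(t_0)=\Sha_\omega$, so that Proposition \ref{prop:lower} then applies to every $B$. For example, the family $\Q(\sqrt t,\sqrt{1-t})$ splits at $t_0=9/25$. The residue fields above $0$, $1$ and $\infty$ are $\Q$, $\Q$ and $\Q(i)$, so $\Delta(\Sha_\omega)=\frac12$. Hence the HNP fails for $\asymp X^2/\sqrt{\log X}$ values of $t$ of height at most $X$.
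\end{rem}

\begin{thebibliography}{99}
\bibitem{Bar} H.-J. Bartels, \emph{Zur Arithmetik von Konjugationsklassen in algebraischen Gruppen}, J. Algebra 70 (1981).
\bibitem{Bec} S. Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. reine angew. Math. 419 (1991).
\bibitem{Bog} F. A. Bogomolov, \emph{The Brauer group of quotient spaces of linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987).
\bibitem{BBL} M. Bright, T. D. Browning, D. Loughran, \emph{Failures of weak approximation in families}, Compos. Math. 152 (2016).
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra 106 (1987).
\bibitem{DNTW} A. Deopurkar, R. Newton, V. Thatte, R. Winter, \emph{The Hasse norm principle for $A_4$-quartic extensions of global function fields}, arXiv:2609.02444.
\bibitem{DP} Yu. A. Drakokhrust, V. P. Platonov, \emph{The Hasse norm principle for algebraic number fields}, Math. USSR-Izv. 29 (1987).
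\bibitem{FLN1} C. Frei, D. Loughran, R. Newton, \emph{The Hasse norm principle for abelian extensions}, Amer. J. Math. 140 (2018).
\bibitem{FLN2} C. Frei, D. Loughran, R. Newton, \emph{Number fields with prescribed norms}, with an appendix by Y. Harpaz and O. Wittenberg, Comment. Math. Helv. 97 (2022).
\bibitem{HH} P. N. Hoffman, J. F. Humphreys, \emph{Projective representations of the symmetric groups}, Oxford University Press, 1992.
\bibitem{KK} K.-S. Kim, J. K\"onig, \emph{On Galois extensions with prescribed decomposition groups}, arXiv:1911.08742.
\bibitem{KLN} J. K\"onig, F. Legrand, D. Neftin, \emph{On the local behaviour of specializations of function field extensions}, arXiv:1709.03094.
\bibitem{KR} P. Koymans, N. Rome, \emph{Weak approximation on the norm one torus}, arXiv:2211.05911.
\bibitem{LM} D. Loughran, L. Matthiesen, \emph{Frobenian multiplicative functions and rational points in fibrations}, arXiv:1904.12845.
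\bibitem{LS} D. Loughran, A. Smeets, \emph{Fibrations with few rational points}, Geom. Funct. Anal. 26 (2016).
\bibitem{Mac} A. Macedo, \emph{The Hasse norm principle for $A_n$-extensions}, J. Number Theory 211 (2020).
\bibitem{MacT} A. Macedo, PhD thesis, University of Reading, 2021.
\bibitem{MN} A. Macedo, R. Newton, \emph{Explicit methods for the Hasse norm principle and applications to $A_n$ and $S_n$ extensions}, arXiv:1906.03730.
\bibitem{Mes} J.-F. Mestre, \emph{Extensions r\'eguli\`eres de $\Q(T)$ de groupe de Galois $\widetilde A_n$}, J. Algebra 131 (1990).
\bibitem{NV} R. Newton, I. Varma, work on the Hasse norm principle for $S_4$- and $S_5$-extensions, as described in \cite{DNTW}.
\bibitem{Noe} \emph{Noether's problem for alternating groups}, arXiv:2612.15264.
\bibitem{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{Sal} D. J. Saltman, \emph{Generic Galois extensions and problems in field theory}, Adv. Math. 43 (1982).
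\bibitem{Sca} F. Scavia, \emph{Noether's problem for $A_6$ and $A_7$}, arXiv:2609.15163.
\bibitem{Ser90} J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de $\Br_2(\Q(T_1,\dots,T_n))$}, C. R. Acad. Sci. Paris S\'er. I 311 (1990).
\bibitem{SerMW} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.
\bibitem{Ser12} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.
\bibitem{Vos70} V. E. Voskresenski\u{\i}, \emph{Birational properties of linear algebraic groups}, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970).
\bibitem{Vos88} V. E. Voskresenski\u{\i}, \emph{Maximal tori without affect in semisimple algebraic groups}, Mat. Zametki 44 (1988).
\end{thebibliography}

\end{document}
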